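# Multiscaling Beyond the Bifractal Law in Globally Coupled Systems with Weak Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent noise of small strength $f$ spreads a synchronized population of globally coupled units into a cloud. Teramae and Kuramoto argued that the $q$-th moment of the cloud size scales universally as $f^{\min(q,\beta)}$. Here the exponents are derived without approximation from the nonlinear dynamics of $N$ units. For units with a fluctuating saturable gain, random or chaotic, the two-branch law can fail. The exponent then has a strictly concave third branch and depends on $\ln N/\ln(1/f)$. The two-branch law is restored exactly when $N$ reaches a critical power of $1/f$. It is also proved, with the exact $\beta$, for smooth maps of any dimension under a common Gaussian force, wherever synchrony is linearly stable.

## I. INTRODUCTION

Identical dynamical units coupled through their mean field can move in unison even when their common motion is irregular. Independent noise turns this synchronized state into a cloud in phase space. Since an irregular orbit passes through episodes of transverse instability, the size $r$ of the cloud can occasionally exceed the noise strength $f$ by a large factor.

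Teramae and Kuramoto [1] proposed the law

$$\langle r^q\rangle\sim f^{\alpha(q)},\qquad \alpha(q)=\min(q,\beta),\tag{1.1}$$

which we call bifractal. Their $\beta$ is twice the mean transverse contraction rate divided by the diffusion constant $D_\lambda$ of the local Lyapunov exponent. Following Refs. [2,3], they replaced the cloud by a scalar multiplicative process with Gaussian statistics and the nonlinearity by a cutoff. The multiplier was taken to be unaffected by the noise, so that the number of units played no part.

The scalar problem is well understood. Its exact tail exponent is a zero of the generalized Lyapunov exponent [4–6], and the same kind of zero governs the separation of two orbits under common noise [7,8]. This corrects the value of $\beta$ but keeps the form (1.1). For the population itself, De Monte *et al.* [9] studied truncated moment equations, and their simulations of logistic maps showed anomalous scaling only over a finite range of $f$. We know of no derivation of $\alpha(q)$ from the full coupled equations.

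The purpose of this paper is to give one. It will turn out that Eq. (1.1) is not universal, whatever value is given to $\beta$. It can fail even when the local Lyapunov exponents are independent Gaussian variables, because the noise of strength $f/\sqrt N$ acting on the mean field changes the statistics of the large bursts.

Section II describes a class of models and states its scaling law, and Sec. III proves it. Section IV finds the population size at which Eq. (1.1) is restored, extends the new law to autonomous chaotic units, and proves Eq. (1.1) for additively forced populations. Section V is a summary.

## II. MODEL AND SCALING LAW

We use the discrete-time coupling of Ref. [1] for $N\ge2$ units $X_i\in\mathbb R^d$:

$$X_i(n+1)=(1-K)M_n(X_i(n))+KM_n(m_n)+f\eta_i(n).\tag{2.1}$$

An overbar denotes a population average, and $m_n=\overline{X(n)}$. The $\eta_i(n)$ are independent standard Gaussian vectors. We take $0<K<1$ and write $\kappa=1-K=e^{-k}$. The size of the cloud and its scaling exponents are

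$$r_n=\overline{|X(n)-m_n|},\qquad \alpha(q)=\lim_{f\to0}\frac{\ln\langle r^q\rangle}{\ln f}\quad(q>0).\tag{2.2}$$

Brackets denote expectation in the stationary state. The Gaussian noise makes this state unique and ergodic, so they also represent long-time averages.

The population may grow as the noise is reduced. We put

$$N=f^{-2\nu+o(1)},\qquad H=1+\nu,\qquad \sigma=f/\sqrt N=f^{H+o(1)},\tag{2.3}$$

with $0\le\nu<\infty$. Fixed $N$ corresponds to $\nu=0$.

Consider units with a common fluctuating gain, as in models of on-off intermittency [10]:

$$M_n(x)=A_n\,g(x).\tag{2.4}$$

The function $g$ is odd, bounded and $C^2$, with bounded second derivatives and $Dg(0)=I$. For some $c>0$ it satisfies

$$\|Dg(x)\|\le1,\qquad |g(x)|\ge c\min(|x|,1),\qquad \kappa|x|\,\|Dg(x)\|\le|g(x)|.\tag{2.5}$$

An example for every $K$ and $d$ is $g(x)=x/\sqrt{1+|x|^2}$.

The variables $\ln A_n$ are independent and identically distributed, with Gaussian or lighter tails. In terms of $L(p)=\ln\langle A^p\rangle$ we assume

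$$L'(-\infty)<0,\qquad \lambda\equiv L'(0)<k<L'(+\infty).\tag{2.6}$$

Thus the gain is sometimes below 1, and the coupling overcomes it on average but not at every step.

The scaling law involves three quantities.

1. $\theta\ge0$ is the largest root of $L(-\theta)=0$. It vanishes when $\lambda\le0$.
2. $\psi(p)=p-u(p)$, where $u(p)$ is the largest root of $L(u)=kp$. By Eq. (2.6), $\psi$ is strictly convex, is negative for small $p>0$, and tends to $+\infty$. Its derivative is $\psi'=1-k/L'(u)<1$.
3. For $z\ge0$, $\beta_z$ is the positive root of $\psi(\beta_z)=z$. Note that $\psi'(\beta_z)>0$.

Our main result is that *the limit (2.2) exists for every $q>0$, and that for $\theta<d$*

$$\alpha(q)=\begin{cases}q&(q\le\beta_\theta)\\ q-H[\psi(q)-\theta]&(\beta_\theta\le q\le q_*)\\ q_*-H[\psi(q_*)-\theta]&(q\ge q_*),\end{cases}\tag{2.7}$$

*where $q_*$ maximizes $p-H\psi(p)$ over $\beta_\theta\le p\le\beta_d$. For $\theta\ge d$,*

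$$\alpha(q)=\min\{q,\ \beta_\theta,\ \beta_d+H(\theta-d)\}.\tag{2.8}$$

At fixed $N$ we have $q_*=\beta_d$. The middle branch of Eq. (2.7) is then the strictly concave function $\theta+u(q)$.

To compare with Ref. [1], let $\ln A_n$ be Gaussian with mean $\lambda<0$ and variance $D_\lambda$. The noise-free population settles at the origin, where the transverse multiplier is exactly $\kappa A_n$. The theory of Ref. [1] gives Eq. (1.1) with $\beta=2(k-\lambda)/D_\lambda$, which equals our $\beta_0$. At fixed $N$, however, the true exponent continues to rise:

$$\alpha(q)=\frac{|\lambda|+\sqrt{\lambda^2+2D_\lambda kq}}{D_\lambda}\qquad(\beta_0\le q\le\beta_d).\tag{2.9}$$

For $\lambda=-1$, $D_\lambda=2$, $k=1$ and $d=3$, the prediction $\min(q,2)$ is replaced by $\min\{q,\,(1+\sqrt{1+4q})/2,\,3\}$.

Exponents of the form $L^{-1}(kq)$ are known for a damped scalar in a smooth chaotic flow [11,12], where they arise from damping over a random stretching time. The same idea underlies the middle branch, with the coupling in the role of the damping.

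## III. ORIGIN OF THE SCALING LAW

Near the origin the mean is multiplied by $A_n$, but the cloud only by $\kappa A_n$. The growth of the cloud ends when the mean saturates the gain, so a large burst requires the mean to start very close to the origin. A run of low gains can bring it down to $\sigma$, and only a fortunate value of the noise can bring it closer. We now turn this picture into matching upper and lower bounds.

### A. Preliminaries

Put

$$\ell=\ln(1/f),\qquad w=\exp(\ell^{2/3}),\qquad\rho=w^{-2}.$$

Then $w$ exceeds every power of $\ell$, while $w=f^{o(1)}$. Throughout, $f$ is small, and $C,c$ are positive constants independent of $f$.

We write $\|X\|=\max_i|X_i|$ and $x_i=X_i-m$, and denote the diameter of the cloud by $D_n\ge r_n$. The vector $\xi_n=\sqrt N\,\overline{\eta(n)}$ is standard Gaussian and independent of the $\tilde\eta_i=\eta_i-\bar\eta$. The amplification factors of the mean and the cloud are

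$$\Pi_{j,n}=A_j\cdots A_{n-1},\qquad P_{j,n}=\kappa^{n-j}\Pi_{j,n}.$$

An event is *negligible* if its probability is smaller than every power of $f$. Such events cannot affect $\alpha(q)$, because all moments of $r$ are bounded. We use only time windows whose length $T$ is at most a power of $\ell$. Outside a negligible event, $w^{-1}\le A_n\le w$, $|\eta_i|\le\ell$ and $\|X\|\le Cw$ throughout the window.

For use in Sec. IV B, the proof allows two generalizations when the logarithms of the gains are bounded. The gains remain independent of $\eta$.

(i) The gain acting on $X_i$ may be $A_{i,n}$, and that acting on the mean $A_{0,n}$, where $|A_{i,n}/A_n-1|\le Cf\ell$ outside a negligible event.

(ii) The stationary sequence $A_n$ need not be independent. It suffices that $\Pi_{j,n}$ equal, within a constant factor, a function of $\omega_j,\dots,\omega_{n-1}$, where the $\omega_n$ are independent. Then $\langle\Pi_{0,n}^p\rangle$ is within a constant factor of $e^{nL(p)}$. This defines $L$, which must be analytic and satisfy Eq. (2.6).

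The Lipschitz bound on $g$ gives

$$D_{n+1}\le\kappa A_nD_n+C(1+A_n)f\ell\le\kappa A_nD_n+w^2f.\tag{3.1}$$

We need two probabilistic facts. The first is the Cramér–Gärtner–Ellis lower bound [13]. Suppose that $n^{-1}\ln\langle Z_n^{p'}\rangle\to L(p')$ for $p'$ near $p$, and that $v=L'(p)$ exists. Then for every $\epsilon>0$

$$\Pr\left(|n^{-1}\ln Z_n-v|<\epsilon\right)\ge e^{-n[pv-L(p)]-o(n)}.\tag{3.2}$$

Second, if vectors $b_i$ and a matrix $Q$ are independent of $\tilde\eta$, then

$$\Pr\left(\overline{|b+Q\tilde\eta|}\ge c\|Q\|\right)\ge0.9.\tag{3.3}$$

Indeed, $Q\tilde\eta_i$ has a Gaussian component of variance at least $\|Q\|^2/2$. The expected fraction of indices with $|b_i+Q\tilde\eta_i|<2c\|Q\|$ is therefore $O(c)$, and Markov's inequality applies. In particular $\langle r^q\rangle\ge cf^q$.

### B. Motion near the origin

Let $\chi$ be a smooth function equal to 1 on $[0,2]$ and 0 beyond 3. The *cutoff system* is obtained by replacing $A_{i,n}g(x)$ with

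$$A_n[x+R_{i,n}(x)],\qquad R_{i,n}(x)=\chi(|x|/\rho)\left[\frac{A_{i,n}}{A_n}g(x)-x\right].$$

It agrees with the true system while $\|X\|\le2\rho$. The functions $R_{i,n}$ are odd, are bounded by $C\rho^2$, and have Lipschitz constant $C\rho$. For different $i$ they differ by at most $C\rho f\ell$.

Suppose that vectors $V_i$ obey

$$V_i(n+1)=A_n\left[\kappa V_i+K\bar V+O(\rho\|V\|+y_n)\right].$$

Fix a time $b$ and a vector $z$, and put $\epsilon_n=\|V(n)/\Pi_{b,n}-z\|$. Then $\epsilon_{n+1}\le\epsilon_n+C\rho(\epsilon_n+|z|)+Cy_n/\Pi_{b,n}$. Since $T\rho\ll w^{-1}$,

$$\epsilon_n\le2\epsilon_b+w^{-1}|z|+C\sum_{b\le j<n}y_j/\Pi_{b,j}.\tag{3.4}$$

This has two consequences.

*Confinement.* Fix the gains and all the noise except $\xi_{j-1}$. Changing $\xi_{j-1}$ by $\zeta$ shifts every $X_i(j)$ by $z=\sigma\zeta$. The difference of the two cutoff solutions obeys Eq. (3.4) with $b=j$, $\epsilon_j=0$ and $y=0$. If both solutions stay within $2\rho$ of the origin until time $n$, then $|z|\le8\rho/\Pi_{j,n}$. Hence, conditionally on the gains,

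$$\Pr\left(\|X\|\le2\rho\text{ throughout }[j,n]\right)\le C\min\{1,(\sigma\Pi_{j,n})^{-d}\}.\tag{3.5}$$

*Growth of the mean.* Suppose that $|m_b|\ge w^{-4}$, $D_b\le w^{-6}$, and $\|X\|\le2\rho$ on $[b,n)$. We claim that

$$\text{either }\ \Pi_{b,j}<w^7\sigma\ \text{ for some }j\in(b,n],\quad\text{or }\ |m_n|=\Pi_{b,n}|m_b|\,[1+O(w^{-1})].\tag{3.6}$$

To prove this, let $Y_i$ solve the cutoff system with the same noise, with the mean-field term deleted, and with $Y_i(b)=0$. Given the gains, the $Y_i(j)$ are independent and symmetric. Hoeffding's inequality for random signs gives $|\bar Y|\le\ell N^{-1/2}\|Y\|$ outside a negligible event. Also $\|Y(j)\|\le2f\ell\sum_{b<j'\le j}\Pi_{j',j}$. If the first alternative fails, it follows that

$$\sum_{b\le j\le n}|\bar Y(j)|/\Pi_{b,j}\le CT^2\ell^2w^{-7}\le w^{-6}.$$

Now $V=X-Y$ obeys Eq. (3.4) with $y_j=|\bar Y(j)|$. Taking $z=m_b$ and using $m_n=\bar V(n)+\bar Y(n)$ gives the second alternative.

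### C. Upper bound on the moments

Fix $0<s<1$ and put $\Delta=f^{1-s}$. We estimate $\Pr(D_0\ge\Delta)$. Call a time *inner* if $|m_n|<\rho$, and *outer* otherwise.

*A quiet instant.* Let $T_0=\lceil\ell^2\rceil$ and $T=2T_0^2$. Divide $[-T,0]$ into $T_0$ blocks of length $2T_0$. Call a block good if

1. $P\le w$ on all its subintervals,
2. $P\le f$ over its first half, and
3. $\Pi\ge e^{\lambda T_0/2}$ over its second half, in the case $\lambda>0$.

By Eq. (2.6) and Chebyshev's inequality with a small power, a block is good with probability tending to 1. This remains true with any constant factor to spare, so independence shows that the absence of a good block is negligible.

In the second half of a good block, Eq. (3.1) gives $D\le w^4f$. If $\lambda>0$, Eq. (3.5) shows that this half contains an outer time, outside a negligible event. We may therefore assume that there is a time $n_0\in[-T,0]$ with $D_{n_0}\le w^4f$, and that it is outer if $\lambda>0$.

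*Location of the amplification.* Suppose $D_0\ge\Delta$, and let $\tau\le0$ be the first time after $n_0$ with $D_\tau\ge\Delta$. Let $P_*$ be the largest $P_{j,n}$ over intervals $[j,n]\subset[n_0,\tau)$ consisting of inner times, with $P_*=1$ if there are none. We show that

$$P_*\ge w^{-14}f^{-s}.\tag{3.7}$$

Consider the ratio $U_n=D_n/|m_n|$. At an outer time before $\tau$, Eq. (2.5) gives

$$|m_{n+1}|=A_n|g(m_n)|\,[1+O(w^{-1})]\ge w^{-4}$$

and

$$D_{n+1}\le\kappa A_n(\|Dg(m_n)\|+CD_n)D_n+w^2f\le(1+Cw^{-1})A_n|g(m_n)|U_n+w^2f.$$

Therefore

$$U_{n+1}\le(1+Cw^{-1})U_n+w^6f.\tag{3.8}$$

Next let $b-1$ be outer and $b,\dots,n-1$ inner, with $n\le\tau$. Equation (3.1) gives $D_n\le P_{b,n}D_b+w^4P_*f$. Under the first alternative of Eq. (3.6), $P_{b,n}D_b\le\Pi_{b,j}P_{j,n}\le w^8P_*f$. Under the second, $P_{b,n}D_b\le(1+Cw^{-1})|m_n|U_b$. In both cases

$$D_n\le(1+Cw^{-1})|m_n|U_b+w^9P_*f.\tag{3.9}$$

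For an inner run beginning at $n_0$, the same bound holds without its first term.

When an inner run ends, we divide Eq. (3.9) by $|m_n|\ge w^{-2}$. Applying Eqs. (3.8) and (3.9) at most $T$ times, we find $U\le w^{12}P_*f$ at all outer times and their successors up to $\tau$. Hence $D_\tau\le w^{14}P_*f$, which is Eq. (3.7).

*Probability of the amplification.* Let $[j,n]$ attain $P_*$. Maximality implies $\Pi_{j,j'}\ge1$ for $j\le j'\le n$.

If $\lambda>0$, the inner run containing $[j,n]$ starts at a time $b$ that follows an outer time, so Eq. (3.6) applies. In its first alternative the time may be taken no later than $j$. In its second, $\Pi_{b,j}\le2w^2/\Pi_{j,n}$. Thus

$$\Pi_{b,j'}\le w^7\max(\sigma,1/\Pi_{j,n})\quad\text{for some }j'\in[b,j].$$

Since $L(-\theta)=0$, we have $\Pr(\Pi_{b,j'}\le y)\le Cy^\theta$. This product is independent of $\Pi_{j,n}$, up to constant factors in case (ii). If $\lambda\le0$, then $\theta=0$ and this step is not needed.

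We multiply by the conditional probability (3.5) and sum over the $O(T^4)$ choices of times. Apart from a negligible term,

$$\Pr(D_0\ge\Delta)\le w^C\max_{t\le T}\left\langle W(\Pi_{0,t});\ P_{0,t}\ge w^{-C}f^{-s}\right\rangle,\tag{3.10}$$

$$W(y)=\max(\sigma,1/y)^\theta\min\{1,(\sigma y)^{-d}\}.$$

The semicolon restricts the expectation to the stated event. For every $p>0$, the definition of $u(p)$ gives

$$\left\langle\Pi_{0,t}^{-\psi(p)};\ P_{0,t}\ge y\right\rangle\le y^{-p}\kappa^{pt}\left\langle\Pi_{0,t}^{u(p)}\right\rangle\le Cy^{-p}.$$

If $\theta<d$ and $p\le\beta_d$, then $W(y)\le\sigma^{-[\psi(p)-\theta]_+}y^{-\psi(p)}$ for $y\ge1$, where $[z]_+=\max(z,0)$. If $\theta\ge d$, then $W(y)\le y^{-\theta}+\sigma^{\theta-d}y^{-d}$. Consequently $\Pr(D_0\ge f^{1-s})\le f^{I(s)+o(1)}$, with

$$I(s)=\begin{cases}ps-H[\psi(p)-\theta]_+&(\theta<d)\\ \min\{\beta_\theta s,\ \beta_ds+H(\theta-d)\}&(\theta\ge d).\end{cases}$$

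Dividing the range of $s$ into short intervals, we obtain

$$\liminf_{f\to0}\frac{\ln\langle r^q\rangle}{\ln f}\ge\min\Big\{q,\ \inf_{0<s<1}\,[q(1-s)+I(s)]\Big\}.\tag{3.11}$$

With $p=\min(q,q_*)$ in the first case, the right-hand side is the value stated in Eq. (2.7) or (2.8).

### D. Lower bound on the moments

Choose $p>0$ with $\psi'(p)>0$, and $h>0$ with $s\equiv h\psi'(p)\le1$. We construct bursts which show that

$$\limsup_{f\to0}\frac{\ln\langle r^q\rangle}{\ln f}\le q(1-s)+ps-h\psi(p)+\theta\min(h,H)+d\,[h-H]_+.\tag{3.12}$$

By continuity we may assume $s<1$ and $h\ne H$.

*The sequence of gains.* Say that an interval has slope $v$ if, on all its subintervals,

$$C^{-1}e^{(v-\epsilon)(n-j)}\le\Pi_{j,n}\le Ce^{(v+\epsilon)(n-j)}.$$

For $v=L'(p')$, an interval of length $t$ has slope $v$ with probability at least $ce^{-t[p'v-L(p')+\epsilon]}$. To see this, cut it into blocks of a large fixed length and apply Eq. (3.2) independently to each. Within a block, $|\ln A_n|$ can be bounded by a large constant at the cost of a factor $1/2$.

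Take $\delta>0$, and then $\epsilon$ sufficiently small compared with $\delta$. Prescribe three consecutive stages, the second being $[b,0]$ and the third $[0,t]$:

| Stage | Slope | Duration |
|---|---|---|
| 1 | $\lambda$ | $2\ell/(k-\lambda)$ |
| 2 | $v_-=L'(-\theta-\delta)<0$ | $[\min(h,H)+\delta]\,\ell/(-v_-)$ |
| 3 | $v_+=L'(u(p))>k$ | $h\ell/v_+$ |

Durations are rounded to whole blocks. Since $L(-\theta-\delta)\ge0$ and $\psi'(p)=1-k/v_+$, this sequence has probability at least

$$f^{\,\theta\min(h,H)+ps-h\psi(p)+O(\delta)}.\tag{3.13}$$

It gives $\Pi_{b,0}\le f^{\min(h,H)+\delta/2}$, $\Pi_{0,t}=f^{-h+O(\epsilon)}$ and $P_{0,t}=f^{-s+O(\epsilon)}$.

We condition on such gains. We use the cutoff system in stage 3, and verify at the end that it agrees with the true one.

*The cloud.* Equation (3.1) over the first two stages gives $D_0\le Cf\ell$. The analogous bound for the cutoff system then gives $D_n\le Cf\ell P_{0,n}\ll\rho$ throughout stage 3. In that stage

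$$x_i(n+1)=\kappa A_n\left[x_i(n)+O(\rho D_n+\rho f\ell)\right]+f\tilde\eta_i(n),$$

so that

$$\frac{x_i(t)}{P_{0,t}}=B_i+o(f),\qquad B_i=x_i(0)+f\sum_{n=0}^{t-1}\frac{\tilde\eta_i(n)}{P_{0,n+1}}.\tag{3.14}$$

Applying Eq. (3.3) to $\tilde\eta(-1)$, we have $\overline{|B|}\ge cf$ with probability at least $0.9$.

*The mean.* Start $Y$ at time $b$ as in Sec. III B, using the true maps in stage 2. The Lipschitz bounds give $\|V(n+1)\|\le(1+C\rho)A_n(\|V(n)\|+|\bar Y(n)|)$ for $V=X-Y$. Hence

$$|m_t|\le C\Pi_{b,t}+C\sum_{n=b}^t\Pi_{n,t}|\bar Y(n)|.$$

The $Y_i$ are independent with zero mean, so $\langle|\bar Y(n)|\rangle\le C\sigma\sum_{b<j\le n}P_{j,n}$. The sum above therefore has expectation at most $C\sigma\sum_{b<j\le t}\Pi_{j,t}\le C\sigma\Pi_{0,t}$. With probability at least $1/2$ we thus have, together with Eq. (3.14),

$$|m_t|\le C\Pi_{0,t}(\Pi_{b,0}+\sigma),\qquad\overline{|B|}\ge cf,\qquad|\xi_{-1}|\le C.\tag{3.15}$$

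If $h<H$, this already implies $|m_t|\le\rho^2$.

If $h>H$, replace $\xi_{-1}$ by $\xi_{-1}+\zeta$, which changes neither $D_0$ nor the $B_i$. By Eq. (3.4), the map $\zeta\mapsto m_t/(\sigma\Pi_{0,t})$ differs from the identity by a map with Lipschitz constant $w^{-1}$. By Eq. (3.15), its value at $\zeta=0$ is bounded. The contraction principle gives a zero at a bounded $\zeta$, and $|m_t|\le\rho^2$ within distance $\rho^2/(2\sigma\Pi_{0,t})$ of this zero. Since $\xi_{-1}$ is independent of the remaining noise, requiring it to fall in this ball costs a factor $f^{d(h-H)+O(\epsilon)}$.

Finally, the cutoff system satisfies $m_{n+1}=A_n[m_n+O(\rho^2)]$ in stage 3. Solving backward from $|m_t|\le\rho^2$ gives

$$|m_n|\le C\rho^2\sum_{j=n}^t\Pi_{n,j}^{-1}\le C\rho^2.$$

Thus $\|X\|\le2\rho$ throughout stage 3, and the trajectory is a true one. By Eq. (3.14) it has $r_t\ge f^{1-s+O(\epsilon)}$. Combining this with Eq. (3.13) and letting $\delta\to0$ proves Eq. (3.12).

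*Choice of $p$ and $h$.* Let $\theta<d$. The first branch of Eq. (2.7) follows from $\langle r^q\rangle\ge cf^q$. For $\beta_\theta<q\le q_*$, take $p=q$ and $h=H$, which is allowed because $H\psi'(q)\le1$.

For $q\ge q_*$, take $p=q_*$ and $h=1/\psi'(q_*)$. Then $h=H$ if $q_*$ is interior, $h\le H$ if $q_*=\beta_\theta$, and $h\ge H$ if $q_*=\beta_d$. In each case Eq. (3.12) gives the third branch.

For $\theta\ge d$, the last two terms of Eq. (3.12) add up to $\min\{\theta h,\ H(\theta-d)+dh\}$. Take $p=\beta_\theta$ and $p=\beta_d$ in turn, with $h=1/\psi'(p)$. All these bounds match Eq. (3.11), which proves Eqs. (2.7) and (2.8).

## IV. UNIVERSALITY AND ITS LIMITS

Three questions remain about the failure of the bifractal law:

1. Does it survive in a large population?
2. Can it occur without a common random force?
3. Is there a broad class of systems in which it cannot occur?

We answer them in turn.

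### A. Effects of population size

For $\theta<d$, the curved branch disappears exactly when $q_*=\beta_\theta$, that is, when

$$\nu\ge\nu_c=\frac1{\psi'(\beta_\theta)}-1.\tag{4.1}$$

Since $0<\psi'(\beta_\theta)<1$, the threshold is positive and finite. For Gaussian $\ln A_n$ it is $\nu_c=k/(k+|\lambda|)$.

Equation (1.1), with $\beta=\beta_\theta$, therefore holds if and only if $N\ge f^{-2\nu_c+o(1)}$. In the example following Eq. (2.9), the critical size is $N\sim1/f$. Every fixed population falls below the critical size as $f\to0$.

### B. Case of chaotic units

Let each unit consist of an unwrapped phase $\phi\in\mathbb R$ and an amplitude $y\in\mathbb R^d$. In Eq. (2.1) use the autonomous map

$$M(\phi,y)=\left(2\phi,\ e^{a(\phi)}g(y)\right),\tag{4.2}$$

where $a$ is smooth with period 1, and take $K>1/2$. The noise acts on all components. Define

$$L(p)=\lim_{n\to\infty}\frac1n\ln\int_0^1\exp\Big[p\sum_{j<n}a(2^j\phi)\Big]d\phi.$$

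Up to a constant, this is the pressure of a Hölder potential for the doubling map, which is analytic in $p$ [14]. *If it satisfies Eq. (2.6), then Eqs. (2.7) and (2.8) hold.*

It suffices to verify conditions (i) and (ii) of Sec. III A. The deviations $\phi_i-\bar\phi$ obey a linear equation with multiplier $2\kappa<1$. They are Gaussian with variance $O(f^2)$, and contribute only $O(f^q)$ to the moments. The mean obeys $\bar\phi_{n+1}=2\bar\phi_n+\sigma\xi'_n$, with standard Gaussian $\xi'_n$, and is uniform modulo 1 in the stationary state. The variable

$$\vartheta_n=\bar\phi_n+\sigma\sum_{j\ge0}2^{-j-1}\xi'_{n+j}$$

is also uniform modulo 1, and satisfies $\vartheta_{n+1}=2\vartheta_n$ exactly.

Put $A_n=e^{a(\vartheta_n)}$. The phases are independent of the amplitude noise, and all lie within $Cf\ell$ of $\vartheta_n$ outside a negligible event. This is (i).

The leading binary digits $\omega_n$ of $\vartheta_n$ modulo 1 are independent. The digits $\omega_j,\dots,\omega_{n-1}$ fix $\vartheta_{j'}$ modulo 1 within $2^{-(n-j')}$ for $j\le j'<n$, and hence fix $\ln\Pi_{j,n}$ within a constant. This is (ii).

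For example, take $a(\phi)=\lambda+a_1\cos2\pi\phi$ with $\lambda<0$ and $\lambda+a_1>k$. The fixed point $\phi=0$ gives $L'(+\infty)=\lambda+a_1$, so Eq. (2.6) holds, with $\theta=0$. This chaotic population violates Eq. (1.1) at every fixed $N$.

### C. Populations under an additive force

We turn to the discrete-time form of the randomly forced class of Ref. [1],

$$M_n(x)=M(x)+G_n.\tag{4.3}$$

The $G_n$ are independent centered isotropic Gaussian vectors of any fixed positive variance. The map $M$ on $\mathbb R^d$ is $C^2$ and bounded, with bounded first and second derivatives, and $DM\to0$ at infinity. Its dynamics in a bounded region is unrestricted.

For a single orbit $z_{n+1}=M(z_n)+G_n$, define

$$J_{j,n}=\kappa^{n-j}DM(z_{n-1})\cdots DM(z_j),\qquad\Lambda(p)=\lim_{n\to\infty}\frac1n\ln\sup_{z_0}\langle\|J_{1,n}\|^p\rangle.$$

*If the transverse exponent $\lim n^{-1}\ln\|J_{1,n}\|$ is negative, then for every $\nu$*

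$$\alpha(q)=\min(q,\beta),\qquad\beta=\sup\{p>0:\Lambda(p)<0\}\in(0,\infty].\tag{4.4}$$

The value of $\beta$ in Ref. [1] results from truncating $\Lambda$ at second order in $p$.

*Properties of $\Lambda$.* The limit exists by submultiplicativity and is convex. The laws of $z_1$ for different $z_0$ are Gaussians with bounded means, so their density ratios have bounded moments of all orders. By Hölder's inequality and continuity of $\Lambda$, the supremum may be replaced by any choice of $z_0$. For the same reason, $\Pr(\|J_{1,n}\|>e^{-cn})\to0$ uniformly in $z_0$. Since $\|J_{1,n}\|\le e^{Cn}$, we have $\sup_{z_0}\langle\|J_{1,n}\|^{1/n}\rangle<1$ for large $n$. Hence $\beta>0$.

*Removal of the feedback.* The mean obeys $m_{n+1}=M(m_n)+G_n+e_n$, where $|e_n|\le CD_n^2+f\ell$. Define an auxiliary process by dropping $e_n$ and keeping the equation for the deviations unchanged. Its mean is an orbit $z_n$, independent of $\eta$.

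Let $\tau$ be the first time $n\ge0$ with $D_n\ge\Delta$. Up to time $\min(\tau,T)$, the Gaussian likelihoods of a path in the two processes differ by a factor $\exp O(T\ell(\Delta^2+f\ell))$, outside a negligible event. This factor tends to 1 in every application below, so we may estimate probabilities in the auxiliary process. There

$$x_i(n)=J_{0,n}x_i(0)+f\sum_{j<n}J_{j+1,n}\tilde\eta_i(j)+O(E_n),\qquad E_n=\sum_{j<n}\|J_{j+1,n}\|D_j^2.\tag{4.5}$$

Fix $p>0$ and $\gamma>\Lambda(p)$, and put $\mu_n=e^{\gamma n}D_0^p+(1+e^{\gamma n})(f\ell)^p$. For small $\Delta$ we claim

$$\langle D_n^p;\tau\ge n\rangle\le C\mu_n,\qquad\langle E_n^p;\tau\ge n\rangle\le C\Delta^p\mu_n.\tag{4.6}$$

To prove this, choose $\gamma'$ between $\Lambda(p)$ and $\gamma$. Use the Markov property of $z_n$ and the inequality $(\sum_{j<n}b_j)^p\le C\sum_{j<n}e^{\epsilon(n-j)}b_j^p$, valid for $b_j\ge0$ and $\epsilon>0$. The linear terms of Eq. (4.5), maximized over $i$, then have $p$-th moment at most $C\mu_n$, while

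$$\langle E_n^p;\tau\ge n\rangle\le C\Delta^p\sum_{j<n}e^{\gamma'(n-j)}\langle D_j^p;\tau\ge j\rangle.$$

Since $\sum_{j<n}e^{\gamma'(n-j)}\mu_j\le C\mu_n$, induction on $n$ gives Eq. (4.6). In particular,

$$\Pr(\tau\le n)\le C\Delta^{-p}\sum_{j\le n}\mu_j.\tag{4.7}$$

*Return to synchrony.* Whenever $|G_n|$ exceeds a fixed constant, the whole cloud lands in a ball where $\|DM\|\le1/2$. From any state, $C\ln\ell$ such kicks in succession reduce $D$ below $\ell^{-3}$. This has probability at least $\ell^{-C}$.

Now use Eqs. (4.6) and (4.7) with $p<\beta$, $\gamma<0$ and $\Delta=\ell^{-2}$. After $\lceil\ell^2\rceil$ further steps, $D\le wf$ with probability tending to 1. Repeating these trials, we find that a window whose length $T$ is a large power of $\ell$ contains a time with $D\le wf$, outside a negligible event. By stationarity, $\Pr(D_0\le wf)\ge c/T$.

*Upper bound.* Apply Eq. (4.7) from each such time in $[-T,0]$, with $\Delta=f^{1-s}$. This gives $\Pr(D_0\ge f^{1-s})\le w^Cf^{ps}$ for all $p<\beta$. As in Eq. (3.11), $\langle r^q\rangle\le f^{\min(q,\beta)+o(1)}$.

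*Lower bound.* Since $\langle r^q\rangle\ge cf^q$, only the case $\beta<\infty$ remains. Choose $p>\beta$ at which $v=\Lambda'(p)$ exists. Then $\Lambda(p)\ge0$ and $v>0$. Start from a state with $D_0\le wf$, and put

$$\Delta=f^\epsilon,\qquad n=\lfloor(1-2\epsilon)\ell/v\rfloor,\qquad\pi_f=f^{p(1-2\epsilon)}e^{n\Lambda(p)}\ge f^p.$$

By Eq. (3.2), $f\|J_{1,n}\|\ge f^{5\epsilon/2}$ with probability at least $\pi_ff^{o(1)}$. Apply Eq. (3.3) to $\tilde\eta(0)$. With probability at least $\pi_ff^{o(1)}$, the linear terms of Eq. (4.5) then have modulus at least $cf^{5\epsilon/2}$ on average over the population.

On the other hand, Eqs. (4.6) and (4.7) give

$$\Pr(\tau<n)+\Pr\left(E_n\ge w^{-1}f^{5\epsilon/2},\ \tau\ge n\right)\le w^Cf^{p\epsilon/2}e^{n[\gamma-\Lambda(p)]}\pi_f.$$

For $\gamma$ close to $\Lambda(p)$, this is smaller than $\pi_f$ by a power of $f$. Hence $\langle r^q\rangle\ge f^{p+5q\epsilon/2+o(1)}$. Letting $\epsilon\to0$ and $p\to\beta$ proves Eq. (4.4).

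## V. SUMMARY

We have determined the small-noise exponents of the cloud size from the nonlinear equations of globally coupled maps. Under a common additive Gaussian force, the bifractal law of Teramae and Kuramoto holds in every dimension and throughout the linearly stable range, with $\beta$ given by the generalized Lyapunov exponent.

For units with a fluctuating saturable gain, including the autonomous chaotic units (4.2), the law is replaced by Eqs. (2.7) and (2.8). When $\theta<d$, every fixed population shows a strictly concave branch of exponents, which disappears only at $N\sim f^{-2\nu_c}$.

These results fix the moments up to factors $f^{o(1)}$. They do not determine logarithmic corrections, and they do not decide which law applies to unforced Rössler oscillators or logistic maps.
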